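\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Short Proof of the $3n-3$ Bound for the\\[0.2cm] Tree Conjecture in Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the network creation game of Fabrikant et al., each of $n$ vertices pays $\alpha$ for every edge it buys, plus its total distance to the other vertices. Dippel and Vetta proved that all Nash equilibria are trees when $\alpha>3n-3$. We give a short, self-contained proof of their theorem. If an equilibrium has a cycle, a degree count locates one special vertex, and three single-edge strategy changes around that vertex force $\alpha\le 3n-3$.
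\end{abstract}

\section{Introduction}

The players of the \emph{network creation game} are the elements of a set $V$ of $n$ vertices. Each vertex $v$ selects a set $E_v$ of edges incident to itself, and buys them at a price of $\alpha>0$ apiece. The purchases together form an undirected graph $G$ on $V$. Write $d(u,v)$ for the distance in $G$, which is infinite if no path joins $u$ and $v$. The cost to $v$ is
\[
\alpha\cdot|E_v|+D(v), \qquad\text{where}\quad D(v)=\sum_{x\in V}d(v,x).
\]
We call $D(v)$ the \emph{connection cost} of $v$. The graph $G$, with its record of who bought what, is a \emph{Nash equilibrium} if no vertex can lower its cost by changing only its own purchases.

This paper gives a simpler proof of the theorem of Dippel and Vetta~\cite{DV21} that every Nash equilibrium is a tree when $\alpha>3(n-1)$.

\subsection{Background}

The game is due to Fabrikant et al.~\cite{FLM03}, who conjectured that equilibria are trees once $\alpha$ exceeds some constant. Albers et al.~\cite{AEE14} refuted this, but showed that equilibria are trees for $\alpha\ge 12n\lceil\log n\rceil$. Mamageishvili et al.~\cite{MMM15} found equilibria with cycles at $\alpha=n-3$, and the \emph{tree conjecture} now places the threshold at $n$. The first linear threshold, $273n$, was obtained by Mihal\'ak and Schlegel~\cite{MS13}. It was lowered to $65n$ in~\cite{MMM15}, to $17n$ by \`Alvarez and Messegu\'e~\cite{AM17}, to $4n-13$ by Bil\`o and Lenzner~\cite{BL18}, and to $3n-3$ in~\cite{DV21}. Dippel and Vetta~\cite{DV24} later reached $2n$, which a recent paper of Schlegel~\cite{Sch26} lists as the best bound known.

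We know of two earlier proofs that cover the range $\alpha>3n-3$. Both begin by showing that min-cycles (cycles that preserve distances) are directed, and by bounding the girth through an averaging argument. The proof in~\cite{DV21} continues with a three-case lemma on a longest min-cycle and a six-case final analysis. The proof in~\cite{DV24} develops deviation bounds for a hierarchy of edge classes. It then attaches a triple of vertices to each edge outside a shortest path tree, shows that at most one vertex of a triple has degree two in its biconnected component, and controls how the triples overlap in order to count degrees.

The closest work to ours is~\cite{DV24}, and we borrow its plan of counting degrees against non-tree edges. Lemma~\ref{lem:spare} is a version of one of its observations, for which we give a direct proof. Rooting the tree at a vertex of least connection cost, and trading two edges for an edge to the root, go back to~\cite{MS13,MMM15}. Observation~\ref{obs:sell} appears in~\cite{MMM15}, and the swap in step~(i) of Section~\ref{sec:main} is used in~\cite{MMM15,DV24}.

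The part we believe to be new is step~(ii) and its combination with step~(iii). These show that a \emph{single} suitably placed vertex of degree two is already impossible. Disjoint pairs can therefore replace the overlapping triples, and the count takes a few lines. Min-cycles, the averaging argument and the deviation bounds are no longer needed. We use no result from the literature without proof.

\section{Preliminaries}

From now on, $\alpha>3(n-1)$ and $G$ is a Nash equilibrium. Then $G$ is connected, since any vertex can make its cost finite by buying all its incident edges. Also, each edge has exactly one buyer, and we write $u\to w$ when $u$ buys $uw$. If a strategy change below asks for an edge that is already present, the purchase is skipped, which only helps the deviating vertex.

We suppose that $G$ contains a cycle and work towards a contradiction.

\begin{observation}\label{obs:sell}
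Removing an edge of a cycle $C$ increases every distance by at most $|C|-2$. Consequently, every cycle of $G$ has length at least $6$.
\end{observation}
\begin{proof}
A path through the edge can be rerouted around the rest of $C$. The buyer does not gain by selling the edge, so $3(n-1)<\alpha\le(|C|-2)(n-1)$.
\end{proof}

Let $r$ be a vertex with $D(r)$ minimum, and let $T$ be a shortest path tree rooted at $r$. For a vertex $x$, let $h(x)=d(r,x)$ be its depth, let $T(x)$ consist of $x$ and its descendants, and let $x'$ and $x''$ be its parent and grandparent, when they exist. An edge of $G$ outside $T$ is a \emph{cross edge}.

\begin{observation}\label{obs:cross}
Let $y\to z$ be a cross edge and let $C$ be the cycle in $T+yz$. Then $h(y)\ge2$, the cycle $C$ contains the path $y''y'yz$, and $z\notin T(y')$. Moreover, $|C|\le 2h(y)+2$.
\end{observation}
\begin{proof}
Let the lowest common ancestor of $y$ and $z$ lie $j$ levels above $y$. Since $h(z)\le h(y)+1$, we have $6\le|C|\le 2j+2$. So $2\le j\le h(y)$, and all the claims follow.
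\end{proof}

The \emph{core} $K$ of $G$ is what remains after repeatedly deleting vertices of degree one. It contains every cycle and has minimum degree at least two. The deleted vertices form trees, each attached to $K$ by one edge.

\section{Equilibrium Conditions}

\subsection{Spare Edges}

Call an edge $u\to w$ \emph{spare} if it is a cross edge, or $w$ is the parent of $u$, or $w$ is a child of $u$ that buys a cross edge.

\begin{lemma}\label{lem:spare}
No vertex buys two spare edges.
\end{lemma}
\begin{proof}
Suppose $u$ does. The root has no parent, and by Observation~\ref{obs:cross} neither it nor its children buy cross edges, so $u\ne r$. Let $u$ sell the two edges and buy $ur$, saving $\alpha$. We claim that $u$ still reaches every vertex $x$ within $h(x)+3$ steps.

If $x\notin T(u)$, then $u$ goes to $r$ and down the tree, in $h(x)+1$ steps. If $x\in T(u)$ and the tree path from $u$ to $x$ is intact, then $u$ follows that path. Otherwise $x\in T(w)$ for a child $w$ of $u$ that buys a cross edge $wz$. By Observation~\ref{obs:cross}, $z\notin T(u)$, so $u$ reaches $z$ within $h(z)+1\le h(w)+2$ steps. It then crosses to $w$ and descends to $x$, in $1+h(x)-h(w)$ further steps. This proves the claim.

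The new connection cost of $u$ is thus at most $D(r)+3(n-1)<D(u)+\alpha$, a contradiction.
\end{proof}

\subsection{The Key Lemma}

\begin{lemma}\label{lem:key}
There is a cross edge $y\to z$ such that $y''\to y'\to y\to z$ and one of $y,y'$ has degree two in $K$.
\end{lemma}
\begin{proof}
Take any cross edge $y\to z$. It is spare, so by Lemma~\ref{lem:spare} the vertex $y$ does not buy the edge to its parent. Hence $y'\to y$. This edge is spare too, so in the same way $y''\to y'$.

Let $m\ge1$ be the number of cross edges. By Lemma~\ref{lem:spare} they have distinct buyers $y$, so the $m$ edges $y\to z$ and the $m$ edges $y'\to y$ are $2m$ distinct spare edges. By the same lemma they have $2m$ distinct buyers. These buyers lie on cycles, by Observation~\ref{obs:cross}, and hence in $K$. On the other hand, deleting a vertex of degree one removes one vertex and one edge, so
\[
\sum_{u\in V(K)}\big(\deg_K(u)-2\big)=2\big(|E(K)|-|V(K)|\big)=2\big(|E(G)|-n\big)=2m-2.
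\]
No term of the sum is negative, so at least one of the $2m$ buyers has degree two in $K$.
\end{proof}

\section{The Tree Conjecture holds for $\alpha>3(n-1)$}\label{sec:main}

\begin{theorem}[Dippel and Vetta~\cite{DV21}]
If $\alpha>3(n-1)$, then every Nash equilibrium is a tree.
\end{theorem}
\begin{proof}
Suppose the equilibrium $G$ has a cycle. Take $y\to z$ from Lemma~\ref{lem:key}, and let $v\in\{y,y'\}$ have degree two in $K$. Put $\ell=h(y)$, so that $h(v)\ge\ell-1$. Let $C$ be the cycle in $T+yz$, so that $|C|\le2\ell+2$. The two edges of $K$ at $v$ lie on $C$ and are oriented
\[
p\to v\to w,
\]
where $p$ is the parent of $v$. Let $S$ consist of $v$ and the deleted trees attached to $v$, and let
\[
B=\{x\in V:\ d(p,x)=d(w,x)+2\}.
\]

The only edges leaving $S$ are $vp$ and $vw$. The tree path from $r$ to $p$ avoids $v$, so $r\notin S$. Therefore each $x\in S$ is joined to $v$ by a shortest path inside $S$, and satisfies
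\[
d(p,x)=d(w,x)=d(v,x)+1 \qquad\text{and}\qquad h(x)=h(v)+d(v,x).
\]
In particular, $S$, $B$ and $\{p\}$ are disjoint. We consider three strategy changes.

\medskip
\noindent\textbf{(i) $p$ sells $pv$ and buys $pw$.}
The distance from $p$ to a vertex of $S$ grows by at most $1$, since $p$ reaches $v$ through $w$. The distance to $x\in B$ drops by at least $1$, since a shortest path from $w$ to $x$ avoids $p$ and so survives. No other distance from $p$ grows: a shortest path from $p$ to $x\notin S$ that uses $pv$ must continue along $vw$, which puts $x$ in $B$. As $p$ does not gain,
\begin{equation}\label{eq:swap}
|B|\le|S|.
\end{equation}

\noindent\textbf{(ii) $v$ sells $vw$.}
The distances from $v$ to $S\cup\{p\}$ do not change. By Observation~\ref{obs:sell}, the distance to a vertex of $B$ grows by at most $|C|-2\le2\ell$.

The distance to any other vertex $x$ grows by at most $1$. Indeed, if it grows at all, then $d(v,x)=d(w,x)+1$. We always have $d(p,x)\le d(w,x)+2$, and equality fails because $x\notin B$. Thus $d(p,x)\le d(v,x)$. A shortest path from $p$ to $x$ therefore avoids $v$, and $v$ reaches $x$ through $p$ within $d(v,x)+1$ steps.

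As $v$ does not gain, and using~\eqref{eq:swap},
\begin{equation}\label{eq:sell}
\alpha\ \le\ 2\ell\,|B|+\big(n-1-|S|-|B|\big)\ \le\ n-1+2(\ell-1)|S|.
\end{equation}

\noindent\textbf{(iii) $y$ sells $yz$ and buys $yr$.}
The tree $T$ survives, so $y$ reaches every vertex $x$ through $r$ within $h(x)+1$ steps. It reaches $x\in S$ through $v$ within
\[
1+d(v,x)\ =\ 1+h(x)-h(v)\ \le\ h(x)+1-(\ell-1)
\]
steps. Summed over all $x\in V$, these bounds give $D(r)+n-(\ell-1)|S|$. We may subtract a further $1$, because the bound used for $x=y$ is positive while the true distance is $0$. As $y$ does not gain and $D(y)\ge D(r)$,
\begin{equation}\label{eq:root}
(\ell-1)|S|\le n-1.
\end{equation}

Substituting~\eqref{eq:root} into~\eqref{eq:sell} gives $\alpha\le3(n-1)$, a contradiction. So $G$ is acyclic and, being connected, is a tree.
\end{proof}

\section{Conclusion}

The bound $3n-3$ follows from one degree count and one vertex of degree two in the core. The argument does not recover the stronger threshold $2n$ of~\cite{DV24}. The constant $3$ is needed in two places: in the detour of Lemma~\ref{lem:spare}, and in combining~\eqref{eq:sell} with~\eqref{eq:root}. The first can be lowered, since~\cite{DV24} proves the corresponding statement for $\alpha>2n$. A sharper analysis of the vertex supplied by Lemma~\ref{lem:key} is therefore the natural route to a short proof of a better bound.

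\end{document}
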